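\documentclass[11pt,a4paper,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm,enumerate}
\usepackage[margin=2.6cm]{geometry}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem*{thma}{Theorem A}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Sp}{\mathbb{S}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\cQ}{\mathcal{Q}}
\newcommand{\step}[1]{\smallskip\noindent\emph{#1}}

\begin{document}

\title[The optimal rigidity threshold]{The optimal rigidity threshold for a Paneitz-Branson type equation with Neumann boundary conditions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study the least value of the parameter above which, in every domain of a given volume, the least energy solutions of a critical fourth-order Neumann problem are nonconstant. In every dimension $N\ge5$ we compute it exactly for volumes up to that of a ball of radius $R_N$, and we show that $R_N\sim N/\sqrt2$. We also find its asymptotic value for large volumes, and for large dimensions uniformly in the volume. The main tool is a sharp Sobolev inequality of second order in the ball. It follows that, in a ball, rigidity is lost exactly when the constant solution loses its stability if and only if the radius is at most $R_N$.
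\end{abstract}

\maketitle

\section{Introduction}

On the round sphere, constants minimize the quotient $(\|\nabla u\|_2^2+\alpha\|u\|_2^2)/\|u\|_q^2$, for $q>2$ subcritical or critical, exactly as long as they are linearly stable \cite{Beckner,BVV}. Much less is known in a Euclidean domain with Neumann boundary conditions. At the critical exponent, the minimizers are nonconstant for large $\alpha$ by Adimurthi and Mancini \cite{AM} and Wang \cite{Wang}, and constant for small $\alpha$ by Adimurthi and Yadava \cite{AY}. Dolbeault and Kowalczyk \cite{DK} estimated the transition value in convex domains in terms of the first Neumann eigenvalue. Nazarov and Shcheglova \cite{NS}, and Ustinov \cite{Ustinov} for fractional powers of the Laplacian, compared local and global minimality of constants under dilations of the domain.

This paper deals with the fourth-order problem
\begin{equation}\tag{$P_\nu$}\label{P}
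\begin{cases}
\Delta^2u-\Delta u+\alpha u=|u|^{p-2}u&\text{in }\Omega,\\
\partial_\nu u=\partial_\nu(\Delta u)=0&\text{on }\partial\Omega,
\end{cases}
\qquad p=\frac{2N}{N-4},
\end{equation}
where $\alpha>0$, $N\ge5$, and $\Omega\subset\R^N$ is a domain, by which we always mean a smooth bounded connected open set. Let $H^2_\nu(\Omega)=\{u\in H^2(\Omega):\partial_\nu u=0\text{ on }\partial\Omega\}$. A solution has \emph{least energy} if a multiple of it achieves
\[
\Sigma_\nu(\Omega)=\inf\Big\{\int_\Omega(|\Delta u|^2+|\nabla u|^2+\alpha u^2)\,dx:\ u\in H^2_\nu(\Omega),\ \int_\Omega|u|^p\,dx=1\Big\}.
\]
Let $S=\frac1{16}N(N-4)(N^2-4)|\Sp^N|^{4/N}$ be the best constant in $S\|u\|^2_{L^p(\R^N)}\le\|\Delta u\|^2_{L^2(\R^N)}$. Bonheure, Cheikh Ali and Nascimento \cite[Theorem 1 and its proof]{BCN} obtained the following result.

\begin{thma}
Least energy solutions of \eqref{P} exist for all $\alpha>0$. They are nonconstant if $\alpha>\alpha_c(|\Omega|)$, where $\alpha_c(V):=S/(2V)^{4/N}$.
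\end{thma}

They also proved rigidity for small $\alpha$ and asked where it breaks down. As a possible answer they suggested the value at which the constant solution loses its stability, namely
\[
\alpha_s(\Omega):=\frac{N-4}{8}\,\lambda(\Omega)\big(\lambda(\Omega)+1\big),
\]
where $\lambda(\Omega)$ is the first positive Neumann eigenvalue of $-\Delta$. We know of no later progress on this question.

Each domain has a number $\alpha_*(\Omega)>0$ such that the least energy solutions are constant for $\alpha<\alpha_*(\Omega)$ and nonconstant for $\alpha>\alpha_*(\Omega)$; see Lemma \ref{threshold}. The best threshold that can replace $\alpha_c(V)$ in Theorem A is therefore
\[
\overline\alpha(N,V):=\sup\{\alpha_*(\Omega):|\Omega|=V\}.
\]
We write $B_R$ for a ball of radius $R$, and we set $B=B_1$ and $\lambda=\lambda(B)$. Here is our main result.

\begin{theorem}\label{main}
Assume $N\ge5$. For $V=|B_R|$, let $\widehat\alpha(N,V)=\min\{\alpha_s(B_R),\alpha_c(V)\}$. Then $\overline\alpha\le\widehat\alpha$, and the following statements hold.
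\begin{enumerate}[(a)]
\item There exists $R_N\ge1/5$ such that, for all $R\le R_N$,
\[
\overline\alpha(N,V)=\widehat\alpha(N,V)=\frac{N-4}{8}\,\frac{\lambda}{R^2}\Big(\frac{\lambda}{R^2}+1\Big),
\]
and the supremum is achieved by balls and by no other domain. If $R>R_N$, no domain of volume $V$ satisfies $\alpha_*(\Omega)=\widehat\alpha(N,V)$.
\item For fixed $N$, we have $\overline\alpha(N,V)/\widehat\alpha(N,V)\to1$ as $V\to\infty$.
\item As $N\to\infty$, we have $R_N\sim N/\sqrt2$, and $\overline\alpha(N,V)/\widehat\alpha(N,V)\to1$ uniformly in $V\in(0,\infty)$.
\end{enumerate}
\end{theorem}

For $R\le1$ and large $N$, the optimal threshold is smaller than that of Theorem A by a factor of about $N/2$. The upper bound $\overline\alpha\le\widehat\alpha$ is easy. The difficulty is its optimality, for which we must show that the constant is a \emph{global} minimizer in the ball up to the very point where it becomes unstable. This is the content of the next lemma. Throughout the paper, norms are taken with respect to normalized measures, so that $\|1\|_q=1$.

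\begin{lemma}\label{key}
The inequality
\begin{equation}\tag{$I_\tau$}\label{I}
\|u\|_p^2\le\|u\|_2^2+\frac{p-2}{\lambda(\lambda+\tau)}\big(\|\Delta u\|_2^2+\tau\|\nabla u\|_2^2\big)\quad\text{for all }u\in H^2_\nu(B)
\end{equation}
holds in each of the following cases:
\begin{enumerate}[(i)]
\item $N\ge5$ and $0\le\tau\le1/25$;
\item $\tau=\rho N^2$, where $0<\rho<1/2$ and $N\ge N_0(\rho)$.
\end{enumerate}
\end{lemma}

The constant in \eqref{I} is sharp. For the proof, we apply Beckner's inequality on each sphere $|x|=r$. The first eigenfunctions of the ball vary with $r$, and this produces an error of fourth order in their amplitude. The harmonics of degree at least two leave some room, which we convert by convexity into a gain of the same order. We then show that the gain exceeds the error.

We also answer the question of \cite{BCN} on the loss of stability: the suggested value is correct for small balls, and wrong in general.

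\begin{theorem}\label{stability}
For every domain $\Omega$ there exists $R(\Omega)\in[0,\infty)$ such that $\alpha_*(R\Omega)=\alpha_s(R\Omega)$ if $0<R\le R(\Omega)$, and $\alpha_*(R\Omega)<\alpha_s(R\Omega)$ if $R>R(\Omega)$. For the unit ball $R(B)=R_N$, and there are domains with $R(\Omega)=0$. Moreover, $\alpha_*(R\Omega)/\alpha_c(|R\Omega|)\to1$ as $R\to\infty$.
\end{theorem}

For fixed $N$ and $R>R_N$, we do not determine $\overline\alpha(N,V)$ exactly, and we do not know whether the ball still maximizes $\alpha_*$. The value $1/5$ is only what our estimates give in dimension five.

The paper is organized as follows. Section \ref{prelim} collects the results that we quote. In Section \ref{relation} we deduce both theorems from Lemma \ref{key}. Section \ref{radial} contains one-dimensional estimates. Parts (i) and (ii) of Lemma \ref{key} are proved in Sections \ref{sobolev} and \ref{large}. All decimal constants come from evaluating explicit expressions and are rounded in the safe direction.

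\section{Preliminaries}\label{prelim}

We write $\delta=p-2=8/(N-4)$. By \cite[Lemmas 1 and 4]{BCN}, we have $\Sigma_\nu(\Omega)<S/2^{4/N}$ for every $\alpha>0$, and for every $\varepsilon>0$,
\begin{equation}\label{BCN}
\|u\|_p^2\le\big(\alpha_c(|\Omega|)^{-1}+\varepsilon\big)\|\Delta u\|_2^2+C_\varepsilon\big(\|\nabla u\|_2^2+\|u\|_2^2\big),\qquad u\in H^2_\nu(\Omega).
\end{equation}
The Szeg\H{o}-Weinberger inequality \cite{Weinberger} states that $\lambda(\Omega)\le\lambda(B_R)$ if $|\Omega|=|B_R|$, with equality only for balls.

Let $F$ be a function on $\Sp^{N-1}$, and let $F_k$ be the vector of its coefficients in an orthonormal basis of spherical harmonics of degree $k$. Whenever a degree $k$ is in play, we put $n=N+2k$. Beckner's form \cite{Beckner} of Lieb's sharp Hardy-Littlewood-Sobolev inequality \cite{Lieb} reads, for our exponent $p$,
\begin{equation}\label{Beckner}
\|F\|_p^2\le\sum_{k\ge0}\gamma_k|F_k|^2,\qquad\gamma_0=1,\qquad\frac{\gamma_{k+1}}{\gamma_k}=\frac{n+3-4/N}{n-5+4/N}.
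\end{equation}
In particular $\gamma_1=p-1$. Let $Y=\sqrt N x_1$ on $\Sp^{N-1}$, so that $\|Y\|_2=1$. The sharp hypercontractivity of the heat semigroup on the sphere \cite{MW} gives
\begin{equation}\label{hyper}
\big\|a+bY/\sqrt{p-1}\big\|_p\le\big\|a+bY/\sqrt3\big\|_4\qquad\text{if }p\ge4.
\end{equation}

Finally, let $D_k=j^2_{n/2-1,1}$ be the first Dirichlet eigenvalue of $B$ among functions of degree $k$. Lorch's inequality $j_{m,1}^2>(m+1)(m+5)$, see \cite{Lorch}, gives
\begin{equation}\label{Lorch}
D_k\ge n(n+8)/4.
\end{equation}
For $N=5$ we use the classical values $j_{3/2,1}>4.493$, $j_{5/2,1}>5.763$ and $j_{7/2,1}>6.987$. They give $D_0D_1\ge670$ and $D_1D_2\ge1620$.

\section{A relation between $\alpha_*$, $\alpha_s$ and $\alpha_c$}\label{relation}

Define $\alpha_*(\Omega)$ as the largest $\alpha\ge0$ such that
\begin{equation}\label{def}
\alpha\big(\|u\|_p^2-\|u\|_2^2\big)\le\|\Delta u\|_2^2+\|\nabla u\|_2^2\qquad\text{for all }u\in H^2_\nu(\Omega).
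\end{equation}
The next lemma is the counterpart of facts that are familiar in the second order case \cite{DK,NS,Ustinov}.

\begin{lemma}\label{threshold}
We have $0<\alpha_*(\Omega)\le\alpha_s(\Omega)$ and $\alpha_*(\Omega)<\alpha_c(|\Omega|)$. The least energy solutions are constant for $\alpha<\alpha_*(\Omega)$ and nonconstant for $\alpha>\alpha_*(\Omega)$. The function $R\mapsto R^4\alpha_*(R\Omega)$ is nondecreasing and tends to $\alpha_c(|\Omega|)$ as $R\to\infty$.
\end{lemma}

\begin{proof}
Inequality \eqref{def} says that a constant achieves $\Sigma_\nu(\Omega)$, that is, $\Sigma_\nu(\Omega)=\alpha|\Omega|^{4/N}$. Hence $\alpha_*<\alpha_c$, and constants are not minimizers for $\alpha>\alpha_*$. If $\alpha<\alpha_*$, a minimizer gives equality in \eqref{def} and also satisfies \eqref{def} with $\alpha_*$ in place of $\alpha$, so it is constant. Testing with $1+\varepsilon\phi$, where $\phi$ is an eigenfunction for $\lambda(\Omega)$, and letting $\varepsilon\to0$, we get $\alpha_*\le\alpha_s$.

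By scaling, $R^4\alpha_*(R\Omega)$ is the best constant in \eqref{def} on $\Omega$ when $\|\nabla u\|_2^2$ is multiplied by $R^2$. It is thus nondecreasing, and it is smaller than $R^4\alpha_c(|R\Omega|)=\alpha_c(|\Omega|)$.

Now write $u=a+v$ with $a$ constant and $v$ of mean zero, and let $q=\max\{2,p/2\}<p$. By H\"older's inequality, the second derivative of $t\mapsto\|a+tv\|_q^2$ is at most $2(q-1)\|v\|_q^2$. The first derivative vanishes at $0$. Therefore
\[
\|u\|_p^2\le|a|\,\|a+2v\|_q+\|v\|_p^2\le a^2+2(q-1)\|v\|_q^2+\|v\|_p^2.
\]
We interpolate $L^q$ between $L^2$ and $L^p$, and apply \eqref{BCN} and the Poincar\'e inequality to $v$. For every $\varepsilon>0$ this gives
\[
\|u\|_p^2-\|u\|_2^2\le\big(\alpha_c(|\Omega|)^{-1}+\varepsilon\big)\big(\|\Delta u\|_2^2+C_\varepsilon\|\nabla u\|_2^2\big).
\]
Both $\alpha_*>0$ and the value of the limit follow.
\end{proof}

\begin{proof}[Proof of Theorem \ref{stability}]
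By scaling, $\alpha_*(R\Omega)=\alpha_s(R\Omega)$ if and only if \eqref{I} holds on $\Omega$, with $\lambda(\Omega)$ in place of $\lambda$ and with $\tau=R^2$. For $x=0$ and for $x\ge\lambda(\Omega)$, the quotient $x(x+\tau)/(\lambda(\Omega)+\tau)$ is nonincreasing in $\tau$. By the spectral theorem, so is the right-hand side of \eqref{I}. The admissible values of $\tau>0$ thus form a relatively closed initial interval, possibly empty. It is bounded, because $R^4\alpha_s(R\Omega)\to\infty$. This defines $R(\Omega)$, and we set $R_N:=R(B)$. The last assertion of the theorem is contained in Lemma \ref{threshold}.

If $R(\Omega)>0$, then \eqref{I} applied to a first eigenfunction $\phi$ with $\|\phi\|_2=1$ gives $\|\phi\|_p^2\le p-1$. Join $B$ to a small ball by a thin neck, so that $|\Omega\setminus B|\le\varepsilon|\Omega|$ and $\lambda(\Omega)\le\varepsilon$. Since $\int_\Omega\phi=0$, the mean of $\phi$ on $B$ is $O(\sqrt\varepsilon)$. The Poincar\'e inequality in $B$ then gives $\int_B\phi^2=O(\varepsilon)$. By H\"older's inequality on $\Omega\setminus B$, we get $\|\phi\|_p^2\ge\frac12\varepsilon^{-4/N}$ for small $\varepsilon$. Hence $R(\Omega)=0$.
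\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
Let $|\Omega|=V$. We have $\alpha_*(\Omega)<\alpha_c(V)$ and $\alpha_*(\Omega)\le\alpha_s(\Omega)\le\alpha_s(B_R)$, and the last inequality is strict unless $\Omega$ is a ball. So $\overline\alpha\le\widehat\alpha$, and $\alpha_*(\Omega)=\widehat\alpha$ holds exactly when $\Omega$ is a ball and $R\le R_N$. Lemma \ref{key}(i) gives $R_N\ge1/5$, which proves (a). Statement (b) follows from Lemma \ref{threshold} applied to $B$.

Let $N\to\infty$. Then $\alpha_c(|B|)\sim N^4/16$, and $\lambda\sim N$ by \eqref{lambda} below. Since
\[
R_N^4\alpha_*(B_{R_N})=\lambda(\lambda+R_N^2)/\delta<\alpha_c(|B|),
\]
we get $\limsup R_N^2/N^2\le1/2$. Lemma \ref{key}(ii) gives $\liminf R_N^2/N^2\ge1/2$. Consequently, for $R\ge R_N$,
\[
\frac{\overline\alpha}{\widehat\alpha}\ge\frac{R^4\alpha_*(B_R)}{\alpha_c(|B|)}\ge\frac{R_N^4\alpha_*(B_{R_N})}{\alpha_c(|B|)}\longrightarrow1.
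\]
For $R\le R_N$ the ratio equals $1$. This proves (c).
\end{proof}

\section{Radial estimates}\label{radial}

On $(0,1)$ we use the probability measure $dm=Nr^{N-1}dr$, and we write $y=1-r^2$. Then
\begin{equation}\label{moments}
\int y^j\,dm=\prod_{i=1}^j\frac{2i}{N+2i}.
\end{equation}
On functions of degree $k$, the operator $-\Delta$ acts as
\[
A_kf=-f''-\frac{N-1}rf'+\frac{k(k+N-2)}{r^2}f.
\]
A \emph{$k$-profile} is a function $f(r)=r^kh(r^2)$ with $h$ smooth and $f'(1)=0$. It is \emph{clamped} if also $f(1)=0$. Profiles may be vector-valued. For $k\ge1$, let $\lambda_k$ be the first eigenvalue of $A_k$ on $k$-profiles, so that $\lambda_1=\lambda$. Let $g_k$ be the corresponding eigenfunction with $g_k(1)=1$, and set $J_k=\|1-g_k^2\|_2^2$.

\begin{lemma}\label{eigen}
For $k\ge1$ we have $k(k+N)\le\lambda_k\le nk$ and $0\le1-g_k^2\le k^2y^2$. Moreover,
\begin{equation}\label{lambda}
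N+1\le\lambda\le N+1+\frac{2N+22}{N^2+12N+38}.
\end{equation}
If $N=5$, then $\|g_1\|_2^2\ge0.9$ and $\frac12\sqrt{J_1}\le0.0871$.
\end{lemma}

\begin{proof}
Expanding $\int(f'-kyf/r)^2dm\ge0$ and integrating by parts, we find
\[
\langle A_kf,f\rangle\ge\int\big(Nk+k^2(2-r^2)\big)f^2\,dm\ge k(k+N)\|f\|_2^2.
\]
The upper bound in \eqref{lambda} is the Rayleigh quotient of $3r-r^3$.

Write $g_k=r^kh(r^2)$. Then $h(t)$ is a multiple of $t^{-m/2}J_m(\sqrt{\lambda_kt})$, where $J_m$ denotes here the Bessel function of order $m=n/2-1$. As $\sqrt{\lambda_k}$ is the first critical point of $r^{1-N/2}J_m(r)$, the function $g_k$ increases from $0$ to $1$. Since $\sqrt{\lambda_k}<j_{m,1}\le j_{m+i,1}$, the differentiation formula for Bessel functions gives $(-1)^ih^{(i)}>0$ on $[0,1]$ for all $i$. The boundary condition and the equation $4th''+2nh'+\lambda_kh=0$ give $h'(1)=-k/2$ and $4h''(1)=nk-\lambda_k$. Thus $\lambda_k\le nk$, and by Taylor's formula,
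\[
g_k\ge r^k\Big(1+\frac k2y+\frac{nk-\lambda_k}8y^2\Big).
\]
In particular $g_k^2\ge(1-y)^k(1+ky)\ge1-k^2y^2$.

For $N=5$ and $k=1$, the coefficient of $y^2$ exceeds $1/11$ by \eqref{lambda}. Hence
\[
1-g_1^2\le(25y^2+15y^3+4y^4)/44.
\]
Formula \eqref{moments} yields $\int(1-g_1^2)\,dm\le0.0997$ and $J_1\le0.0302$.
\end{proof}

\begin{lemma}\label{clamped}
If $k\ge0$ and $z$ is a clamped $k$-profile, then
\[
\langle A_kz,z\rangle\ge D_k\|z\|_2^2,\qquad\|A_kz\|_2^2\ge D_kD_{k+1}\|z\|_2^2,\qquad\|z\|_p^2\le\pi_k\|A_kz\|_2^2,
\]
where
\[
\pi_k=\frac{16}{n^2(n-4)^2}\Big(\frac{n(n-4)}{8N(n-2)}\Big)^{4/N}.
\]
\end{lemma}

\begin{proof}
The first inequality is the definition of $D_k$. The function $\tilde z=z'-kz/r$ vanishes at $1$, and it satisfies $\|\tilde z\|_2^2=\langle A_kz,z\rangle$ and $\langle A_{k+1}\tilde z,\tilde z\rangle=\|A_kz\|_2^2$. This gives the second one.

For the third, write $z=r^{(4-N)/2}v(\log r)$ and extend $v$ by zero to a function in $H^2(\R)$. With $a=(n-4)/2$ and $b=n/2$,
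\[
\|A_kz\|_2^2=N\int_\R|(\partial-a)(\partial+b)v|^2=:NI,\qquad\|z\|_p^p=N\int_\R|v|^p.
\]
The Fourier transform gives $\int v^2\le I/(ab)^2$ and $\sup v^2\le I/(2ab(a+b))$. We conclude with $\int|v|^p\le\sup|v|^{\delta}\int v^2$.
\end{proof}

In the next lemma, $0\le\mu\le N/2$ is a parameter, and
\[
M=\mu(N-\mu),\qquad H_k=k(k+N-2)-1+M-2\mu,\qquad m_k=Nk^2n.
\]

\begin{lemma}\label{high}
If $k\ge j\ge2$ and $f$ is a $k$-profile, then
\begin{equation}\label{H1}
\gamma_k\|f\|_p^2\le\gamma_j\Big(\frac{\|(A_k+M)f\|_2}{H_j}\Big)^{2-8/N}\Big(\frac{\|A_kf\|_2^2}{m_j}\Big)^{4/N}.
\end{equation}
If $5\le N\le8$ and $f$ is a $2$-profile with $\|A_2f\|_2=1$, then
\begin{equation}\label{H2}
\|f\|_p^2\le m_2^{-4/N}\Big(a\|f\|_2^2+\frac b{(2N-1)^2}\Big)^{1-4/N}.
\end{equation}
Here $(a,b)=(1,\frac1{256})$ for $N=5$, while $b=1-a=\frac8{N(N+2)}$ for $N=6,7,8$.
\end{lemma}

\begin{proof}
\emph{Step one: A Rellich type inequality.} We have
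\[
\langle A_kf,r^{-2}f\rangle=\int\Big(f'^2-\frac{2ff'}r+\frac{k(k+N-2)}{r^2}f^2\Big)\frac{dm}{r^2}.
\]
Subtract $\int(f'-(1-\mu y)f/r)^2r^{-2}dm\ge0$ and integrate by parts. What remains is
\[
\int\big(k(k+N-2)-1-2\mu+\mu y(N-\mu y)\big)f^2r^{-4}\,dm.
\]
Since $\mu(N-\mu y)\ge M$, we get $\langle(A_k+M)f,r^{-2}f\rangle\ge H_k\|r^{-2}f\|_2^2$. Hence
\begin{equation}\label{Rellich}
H_k\|r^{-2}f\|_2\le\|(A_k+M)f\|_2.
\end{equation}

\step{Step two: A pointwise bound.} Put $l=k+N-2$. The Neumann Green function of $A_k$ with respect to $r^{N-1}dr$ is $(n-2)^{-1}r_<^k(r_>^{-l}+\frac lkr_>^k)$, where $r_<$ and $r_>$ are the smaller and the larger variable. Integrating its square, we obtain from the Cauchy-Schwarz inequality
\[
|f(r)|^2\le\frac{\|A_kf\|_2^2}{m_k}\,w(r),\qquad w(r)=\omega r^{4-N}+r^{2k}\Big(1-\omega+\frac{kl}{n-2}\,y\Big),\qquad\omega=\frac{2k^2}{(n-2)(n-4)}.
\]
Note that $\omega\le1/2$. The second term of $w$ is increasing, since its derivative is at least $2r^{2k-1}(\frac{k^2}{n-2}-k\omega)\ge0$. Thus $w\le1-\omega+\omega r^{4-N}\le r^{4-N}$. We now use
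\begin{equation}\label{Lp}
\|f\|_p^2\le\Big(\frac{\|A_kf\|_2^2}{m_k}\Big)^{4/N}\Big(\int|f|^2w^{\delta/2}\,dm\Big)^{1-4/N}.
\end{equation}
As $w^{\delta/2}\le r^{-4}$, inequality \eqref{Rellich} gives \eqref{H1} for $j=k$.

For \eqref{H2}, by \eqref{Lp} and \eqref{Rellich} with $\mu=0$, it suffices to show that $w^{\delta/2}\le a+br^{-4}$ when $k=2$. For $N=6,7,8$ this follows from convexity, because $\delta/2\ge1$. For $N=5$ we have $w=\frac8{35r}+\frac{11}5r^4-\frac{10}7r^6$, so $w\le1/(4r)$ on $(0,1/4]$. On $[1/4,1]$,
\[
35r(1-w)=(1-r)^2(50r^5+100r^4+73r^3+46r^2+19r-8)\ge0.
\]
Hence $w^4\le1+r^{-4}/256$.

\step{Step three: The sequence $\gamma_kH_k^{-2+8/N}m_k^{-4/N}$ decreases for $k\ge2$.} Let $x=n-1$. Since $H_k=(n-2)^2/4-1-(N/2-1-\mu)^2>0$, we have $\log(H_{k+1}/H_k)\ge2\log\frac n{n-2}\ge4/x$. Also,
\[
\log\frac{m_{k+1}}{m_k}\ge\frac4{2k+1}+\frac2{n+1}\ge\frac6x+\frac{4(N-3)}{x^2}.
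\]
Therefore
\[
\Big(2-\frac8N\Big)\log\frac{H_{k+1}}{H_k}+\frac4N\log\frac{m_{k+1}}{m_k}\ge\frac{8-8/N}x+\frac{6.4}{x^2}.
\]
On the other hand, $t=(4-4/N)/x\le0.4$, and so
\[
\log\frac{\gamma_{k+1}}{\gamma_k}=\log\frac{1+t}{1-t}\le2t+0.8t^3\le\frac{8-8/N}x+\frac{5.2}{x^2}.
\]
This proves \eqref{H1} for all $j\le k$.
\end{proof}

\section{A sharp Sobolev inequality in the ball}\label{sobolev}

We begin with a family of variants of \eqref{Beckner}, in which the harmonics of degree one receive a smaller weight.

\begin{lemma}\label{angular}
Let $0<\theta<1$ and $0\le\sigma\le1$. Then, on $\Sp^{N-1}$,
\begin{equation}\label{slice}
\|F\|_p^2\le a_0F_0^2+a_1\gamma_1|F_1|^2+\theta^{-1}\sum_{k\ge2}\gamma_k|F_k|^2,
\end{equation}
where
\begin{align*}
a_0&=1+\tfrac38(1-\theta)\sigma^2,&a_1&=\big(1+(1-\theta)\sigma\big)^{-1}&&\text{if }N=5,\\
a_0&=1+d\sigma^2,&a_1&=1-d(2\sigma-\sigma^2)&&\text{if }N\ge6.
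\end{align*}
Here $d=(1-\theta)\kappa$, with $\kappa=\frac13$ for $N=6,7,8$ and $\kappa=\frac{20N}{(N-4)(N+2)(N+4)}$ for $N\ge9$. For $N\ge12$ one may also take $\kappa=\frac1{6(N-4)}$.
\end{lemma}

\begin{proof}
\emph{Step one: Reduction to affine functions.} Set $\Phi(a,b)=\|a+bY/\sqrt{p-1}\|_p^2$, and suppose that $\Phi(a,b)\le\beta_0a^2+\beta_1b^2$ for all $a,b$. Let $t=(\theta+(1-\theta)/\beta_1)^{-1}$. Write $F=F_0+F'+F''$, where $F'$ has degree one and $F''$ contains the higher degrees. Then
\[
F=\theta\big(F_0+tF'+F''/\theta\big)+(1-\theta)\big(F_0+tF'/\beta_1\big).
\]
We use the convexity of $\|\cdot\|_p^2$, apply \eqref{Beckner} to the first term, and apply the bound on $\Phi$ to the second. This gives \eqref{slice} with $a_0=\theta+(1-\theta)\beta_0$ and $a_1=t\le\theta+(1-\theta)\beta_1$.

\step{Step two: $N=5$.} We show that $\beta_0=1+\frac38\sigma^2$ and $\beta_1=1/(1+\sigma)$ are admissible. Here $p=10$, and the moments of $Y$ give
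\[
\Phi(1,\sqrt t)^5\le1+5t+\tfrac{50}9t^2+1.72t^3+0.13t^4+0.002t^5.
\]
Put $t=(1+\sigma)x$ and subtract the right-hand side from $(\beta_0+x)^5$. The coefficients of $x^4$ and $x^5$ are positive. So is that of $x^3$, because $(1+\sigma)^3\le4+4\sigma^2$. Those of $1$, $x$ and $x^2$ are respectively at least
\[
\tfrac{15}8\sigma^2,\qquad-5\sigma(1-\tfrac32\sigma),\qquad\tfrac{10}3(1-\tfrac32\sigma)^2.
\]
For the last one, the difference is at least $1.1-1.2\sigma-2\sigma^2+4\sigma^4\ge0.53-1.2\sigma+\sigma^2>0$. These three lower bounds are the coefficients of $\frac{15}8\big(\sigma-\frac43(1-\frac32\sigma)x\big)^2\ge0$.

\step{Step three: $N\ge6$.} It suffices to prove that
\begin{equation}\label{deficit}
\Phi(a,b)\le1-\kappa b^4\qquad\text{when }a^2+b^2=1.
\end{equation}
Indeed, since $-b^4\le\sigma^2-2\sigma b^2$, we can then take $\beta_0=1+\kappa\sigma^2$ and $\beta_1=1-\kappa(2\sigma-\sigma^2)$. For $N\le8$, inequality \eqref{hyper} and $\|Y\|_4^4\le3$ give $\Phi^2\le1-\frac23b^4$, and \eqref{deficit} follows.

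Let $N\ge9$, so that $q=p/2<2$. We regard $Y$ as a random variable and use its zero-bias transform $Y'$, see \cite{GR}. It has the even density $t\mapsto\E[Y\mathbf 1_{Y>t}]\le\frac12$ and satisfies $\E[Y\psi(Y)]=\E\psi'(Y')$. In particular $\E Y'^2=N/(N+2)$, and
\[
\partial_b\Phi^q=pb\,\E\big|a+bY'/\sqrt{p-1}\big|^{p-2}\le pb\,(a^2+\varrho b^2)^{q-1}\qquad(b\ge0).
\]
By Jensen's inequality, the last bound holds with $\varrho=\frac N{(N+2)(p-1)}$, for which $1-\varrho\ge\frac{10N}{(N+2)(N+4)}$. If $N\ge12$ it also holds with $\varrho=\frac{11}{12}$. Indeed, in that case $p-2\le1$, and for every $x$ the variable $|x+Y'|$ has density at most $1$, hence variance at least $\frac1{12}$.

Integrating in $b$ and setting $a^2=1-v$, $b^2=v$, we obtain
\[
\Phi^q\le\Psi(v):=\varrho^{-1}(1-v+\varrho v)^q-(\varrho^{-1}-1)(1-v)^q.
\]
We have $\Psi(0)=1$ and, by the mean value theorem, $\Psi'(v)\le-q(q-1)(1-\varrho)v$. So \eqref{deficit} holds with $\kappa=2(1-\varrho)/(N-4)$.
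\end{proof}

The next lemma is an expansion of the $L^p$ norm around a function of almost constant modulus. Pointwise inequalities of a similar kind are used in the stability theory of the Sobolev inequality, for instance in \cite{FZ}. Set
\[
(C_1,C_2)=(9,2)\ \text{if }N=5,\qquad(4,2)\ \text{if }N=6,7,8,\qquad(2,1)\ \text{if }N\ge9.
\]

\begin{lemma}\label{vector}
Let $U=U_0+Z$ be vector-valued, with $|U_0|^2\le T$ for a constant $T>0$. Then
\[
\|U\|_p^2\le\|U\|_2^2-\|Z\|_2^2+\frac{C_1}{4T}\big\|T-|U_0|^2-2U_0\cdot Z\big\|_2^2+C_2\|Z\|_p^2.
\]
\end{lemma}

\begin{proof}
We may assume $T=1$. Define $v$ by $|U|^2=1+2v+|Z|^2$, so that $v\le|Z|$. We must show that
\[
\big\||U|^2\big\|_{p/2}\le1+\int(2v+C_1v^2)\,dm+C_2\|Z\|_p^2.
\]
For $N\ge9$ this follows from $\|1+2v\|_{p/2}\le\|1+2v\|_2\le1+\int(2v+2v^2)\,dm$.

For $N\le8$ we use $|U|^2\le W+2|Z|^2$, where $W=(1+2v-v_+^2)_+$. It is enough to check that
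\[
W^3\le1+6v+12v^2\qquad\text{and}\qquad W^5\le1+10v+45v^2,
\]
since $p/2\le3$ for $N\ge6$ and $p/2=5$ for $N=5$. Both right-hand sides are positive. For $-\frac12\le v\le0$, both bounds follow from Taylor's formula. For $v\ge0$, the first one follows from
\[
(1+2v-v^2)^3=1+6v+9v^2-v^3\big(4+v(3-v)^2\big).
\]
The second one is clear for $v\ge1$, since $W\le2$. For $0\le v\le1$, expansion gives
\[
W^5\le1+10v+v^2(35+40v-30v^2-23v^3),
\]
and the maximum of the last bracket is less than $45$.
\end{proof}

\begin{proof}[Proof of Lemma \ref{key}(i)]
Steps one and two apply to any $\tau\ge0$ and $\theta\in(0,1)$, and we shall use them again in Section \ref{large}.

\step{Step one: Separation of the degrees.} Let
\[
c=\frac\delta{\lambda(\lambda+\tau)},\qquad Q(x)=1+cx(x+\tau),\qquad\cQ(f)=\|f\|_2^2+c\|A_kf\|_2^2+c\tau\langle A_kf,f\rangle
\]
for a $k$-profile $f$. Note that $Q(\lambda)=\gamma_1$. By density, we may assume that $u$ is a finite sum of Neumann eigenfunctions. Let $f_k(r)$ be the vector of coefficients of degree $k$ of $u(r\,\cdot)$. Then $f_k$ is a $k$-profile, and the right-hand side of \eqref{I} is $\sum_k\cQ(f_k)$.

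We apply \eqref{slice} on each sphere, with one value of $\sigma$ for all $r$, and then the triangle inequality in $L^{p/2}(dm)$. This gives
\[
\|u\|_p^2\le\|U\|_p^2+\theta^{-1}\sum_{k\ge2}\gamma_k\|f_k\|_p^2,\qquad U=\big(\sqrt{a_0}\,f_0,\sqrt{a_1\gamma_1}\,f_1\big).
\]
It is therefore enough to prove
\begin{align}
\gamma_k\|f\|_p^2&\le\theta\,\cQ(f)&&\text{for all $k\ge2$ and all $k$-profiles $f$},\tag{H}\label{H}\\
\|U\|_p^2&\le\cQ(f_0)+\cQ(f_1)&&\text{for some $\sigma$ depending on $f_0,f_1$}.\tag{L}\label{L}
\end{align}

\step{Step two: A criterion for \eqref{L}.} Write $f_0=\xi_0+z_0$ and $\sqrt{\gamma_1}f_1=\xi_1g_1+z_1$, where $\xi_0,\xi_1$ are constant and $z_0,z_1$ are clamped. By approximation and homogeneity, we may assume $\xi_0^2+|\xi_1|^2=1$. We choose $\sigma=|\xi_1|^2$. Put $\zeta_k=\|z_k\|_2$, $\eta=\|g_1\|_2^2$, and
\[
L_0=\|f_0\|_2^2-\zeta_0^2\le1-\sigma+2\zeta_0,\qquad L_1=\gamma_1\|f_1\|_2^2-\zeta_1^2\ge\eta\sigma-2\sqrt\sigma\,\zeta_1.
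\]
Since $1$ and $g_1$ are eigenfunctions, $\cQ(f_k)=L_k+\cQ(z_k)/\gamma_k$ for $k=0,1$. By Lemma \ref{clamped},
\begin{equation}\label{sk}
\frac{\cQ(z_k)}{\gamma_k}-C_2a_k\|z_k\|_p^2\ge s_k\zeta_k^2,\qquad s_k:=\frac{1+c\tau D_k}{\gamma_k}+\Big(\frac c{\gamma_k}-C_2a_k\pi_k\Big)D_kD_{k+1},
\end{equation}
provided that the last bracket is nonnegative. This will be so in each application.

We apply Lemma \ref{vector} with $Z=(\sqrt{a_0}z_0,\sqrt{a_1}z_1)$ and $T=a_0(1-\sigma)+a_1\sigma$. Since $a_1\le1\le a_0$, we have $\sigma':=a_1\sigma/T\le\sigma$. Hence
\[
\frac{\|T-|U_0|^2\|_2}{2\sqrt T}\le\frac\sigma2\sqrt{J_1},\qquad\frac{\|U_0\cdot Z\|_2}{\sqrt T}\le\sqrt{a_0(1-\sigma')}\,\zeta_0+\sqrt{a_1\sigma'}\,\zeta_1.
\]
Define $X^2=s_0\zeta_0^2+s_1\zeta_1^2$ and
\begin{gather*}
G=(1-a_1)\eta\sigma-(a_0-1)(1-\sigma),\qquad\varphi^2=\frac{(a_0-1)^2}{s_0}+\frac{(1-a_1)^2\sigma}{s_1},\\
\ell^2=\max_{0\le t\le\sigma}\Big(\frac{a_0(1-t)}{s_0}+\frac{a_1t}{s_1}\Big).
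\end{gather*}
As $\|U\|_2^2-\|Z\|_2^2=a_0L_0+a_1L_1$, the Cauchy-Schwarz inequality gives
\[
\|U\|_p^2-\cQ(f_0)-\cQ(f_1)\le-G+2\varphi X+C_1\Big(\frac\sigma2\sqrt{J_1}+\ell X\Big)^2-X^2.
\]
Maximizing over $X$, we see that \eqref{L} holds if $C_1\ell^2<1$ and
\begin{equation}\label{crit}
\varphi^2+\frac{C_1}{1-C_1\ell^2}\Big(\frac\sigma2\sqrt{J_1}+\varphi\ell\Big)^2\le G.
\end{equation}

Suppose that $N\ge6$, and that $s_0/a_0$ and $s_1$ are at least $s>C_1$ for all $\sigma$. Then $\ell^2\le1/s$, $\varphi^2\le2d^2\sigma^2/s$ and $G\ge(2\eta-1)d\sigma^2$. So \eqref{crit} follows from
\begin{equation}\label{crit2}
\frac{2d^2}s+\frac{C_1}{1-C_1/s}\Big(\frac{\sqrt{J_1}}2+\frac{\sqrt2\,d}s\Big)^2\le(2\eta-1)d.
\end{equation}
By Lemma \ref{eigen} and \eqref{moments},
\begin{equation}\label{etaJ}
\eta\ge1-\frac8{(N+2)(N+4)},\qquad J_1\le\frac{384}{(N+2)(N+4)(N+6)(N+8)}.
\end{equation}

From now on $\tau\le1/25$. We take $\theta=0.78$ for $N\le8$, and $\theta=1-\frac1{3N}$ for $N\ge9$.

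\step{Step three: Proof of \eqref{H} for $5\le N\le8$.} The table below records a lower bound $c_0$ for $c$, obtained from \eqref{lambda}, together with upper bounds for the other quantities that we need.
\[
\begin{array}{c|c|c|c|c|c|c|c}
N&\gamma_2&\gamma_3/\gamma_2&c_0&\theta_2&\theta_3&\pi_0&\pi_1\\\hline
5&207/7&7/3&0.2028&0.779&0.766&0.0504&0.006\\
6&155/11&37/17&0.076&0.762&0.732&0.0176&0.00362\\
7&55/6&47/23&0.0393&0.721&0.703&0.0083&0.0023\\
8&75/11&29/15&0.0235&0.695&0.680&0.0046&0.00153
\end{array}
\]
For $k\ge3$, inequality \eqref{H1} with $j=3$ and $\mu=0$ gives $\gamma_k\|f\|_p^2\le\theta_3\cQ(f)$, where
\[
\theta_3=c_0^{-1}\gamma_3(3N+2)^{-2+8/N}\big(9N(N+6)\big)^{-4/N}.
\]
For $k=2$, normalize $\|A_2f\|_2=1$. Then $x=\|f\|_2^2\le(2N+4)^{-2}$ by Lemma \ref{eigen}, and \eqref{H2} gives
\[
\frac{\gamma_2\|f\|_p^2}{\cQ(f)}\le\frac{\gamma_2\big(4N(N+4)\big)^{-4/N}\big(ax+b(2N-1)^{-2}\big)^{1-4/N}}{x+c_0}.
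\]
The right-hand side increases with $x$ in this range, because
\[
(1-4/N)ac_0>0.01>ax+b(2N-1)^{-2}.
\]
Its value at $x=(2N+4)^{-2}$ is the number $\theta_2$ of the table. As $\theta_2,\theta_3<0.78$, \eqref{H} follows.

\step{Step four: Proof of \eqref{H} for $N\ge9$.} By \eqref{lambda}, $c\ge\delta/(N+1.2)^2$. Hence
\begin{equation}\label{cN}
c(2N+4)^2\ge4\delta(1+1.4/N).
\end{equation}
We use \eqref{H1} with $j=2$ and $\mu=N/10$, so that $M=0.09N^2$. Normalize $\|f\|_2=1$, and let $x=\|A_kf\|_2\ge2N+4$. It suffices to prove
\begin{equation}\label{goal}
\gamma_2\Big(\frac{x+M}{H_2}\Big)^{2-8/N}\Big(\frac{x^2}{m_2}\Big)^{4/N}\le\theta(1+cx^2).
\end{equation}
The quotient of the left side by the right side is nonincreasing wherever $(1-4/N)(1+cx^2)\ge1+x/M$. This holds for $x=(2N+4)t$ with $t\ge1$, since $(1-4/N)cx^2\ge32t^2/N$ and $x/M\le28t/N$. So we may take $x=2N+4$. Then
\[
\frac{x+M}{H_2}=1+\frac{5+0.2N}{0.09N^2+1.8N-1}\le1+\frac{2.8}N,\qquad\frac x{\sqrt{m_2}}\le1+\frac2{N(N+4)}.
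\]
By the arithmetic-geometric mean inequality, the left side of \eqref{goal} is at most
\[
\gamma_2\Big(1+\frac{2.8N-10.5}{N^2}\Big)^2\le\gamma_2\Big(1+\frac3{N+6}\Big)^2.
\]
Moreover,
\[
(N-4)\gamma_2=N+12+\frac{48N-64}{N^2-3N+4}\le N+12+\frac{58}N.
\]
After multiplication by $N-4$, the left side of \eqref{goal} is thus at most $N+21.3+84/N$. By \eqref{cN}, the right side is then at least
\[
\Big(1-\frac1{3N}\Big)\Big(N+28+\frac{44}N\Big)\ge N+27.6+\frac{33}N.
\]
This proves \eqref{goal} for $N\ge9$.

\step{Step five: Proof of \eqref{L} for $N=5$.} Here $a_0=1+0.0825\sigma^2$ and $1/a_1=1+0.22\sigma$. In this step and the next, we bound $s_k$ from below by its second term in \eqref{sk}. The table gives
\begin{align*}
s_0/a_0&\ge670\,(0.2028/1.0825-0.1008)\ge57,\\
s_1/a_1&\ge1620\,\big(0.2028(1+0.22\sigma)/9-0.012\big)\ge17+8\sigma.
\end{align*}
Consequently,
\[
\ell^2\le\frac{1-\sigma}{57}+\frac\sigma{17+8\sigma}\le\frac1{25},\qquad\varphi^2\le0.003\sigma^3.
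\]
By Lemma \ref{eigen}, the left side of \eqref{crit} is at most
\[
\sigma^2\Big(0.003\sigma+\frac{225}{16}\big(0.0871+0.011\sqrt\sigma\big)^2\Big)\le\sigma^2\big(0.107+0.027\sqrt\sigma+0.005\sigma\big),
\]
while
\[
G\ge0.22\sigma^2\Big(\frac{0.9}{1+0.22\sigma}-\frac38(1-\sigma)\Big)\ge\sigma^2(0.115+0.038\sigma).
\]
Since $0.027^2<4\cdot0.008\cdot0.033$, inequality \eqref{crit} holds.

\step{Step six: Proof of \eqref{L} for $N\ge6$.} We check \eqref{crit2} with $s=11$.

For $N=6,7,8$ we have $d=0.22/3$. The table and \eqref{Lorch} give $s_0/a_0\ge18$ and $s_1\ge11$. By \eqref{etaJ}, $\eta\ge0.9$ and $J_1\le1/35$. The left side of \eqref{crit2} is then less than $0.057$, and the right side exceeds $0.058$.

For $N\ge9$ we have $d=\frac{20}{3(N-4)(N+2)(N+4)}\le0.01$. From $c\ge\delta/(N+1.2)^2$, \eqref{Lorch} and Lemma \ref{clamped}, we get
\begin{align*}
cD_0D_1&\ge\frac{N(N+2)(N+8)(N+10)}{2(N-4)(N+1.2)^2}\ge24,&\frac{\pi_0}c&\le\frac{2(N+1.2)^2}{N^2(N-4)}\le0.52,\\
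\frac{cD_1D_2}{\gamma_1}&\ge\frac{(N+10)(N+12)}{2N+1}\ge20.9,&\frac{\gamma_1\pi_1}c&\le\frac{2(N+4)(N+1.2)^2}{(N^2-4)^2}\le0.46.
\end{align*}
Thus $s_0/a_0\ge11$ and $s_1\ge11$. By \eqref{etaJ},
\[
2\eta-1\ge0.88,\qquad\frac{J_1}d\le\frac{57.6(N-4)}{(N+6)(N+8)}\le1.32.
\]
The left side of \eqref{crit2} is therefore at most $d\big(0.002+\frac{22}9(0.575+0.013)^2\big)<0.85d$. The proof is complete.
\end{proof}

\section{Asymptotic estimates in high dimension}\label{large}

\begin{proof}[Proof of Lemma \ref{key}(ii)]
Fix $\rho\in(0,1/2)$. Let $\tau=\rho N^2$ and $\theta=1-N^{-5/2}$. We prove \eqref{H} and \eqref{L} for large $N$. All constants may depend on $\rho$, and $o(1)$ refers to $N\to\infty$. By \eqref{lambda}, \eqref{Lorch} and Lemma \ref{clamped}, uniformly in $k\le N$,
\begin{equation}\label{asym}
c=\frac{8+o(1)}{\rho N^4},\qquad c\tau=\frac{8+o(1)}{N^2},\qquad D_k\ge\frac{N^2}4,\qquad\pi_k\le\frac{16+o(1)}{N^4}.
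\end{equation}

\step{Step one: Proof of \eqref{L}.} Take $\kappa=\frac1{6(N-4)}$ in Lemma \ref{angular}, so that $d\sim N^{-7/2}/6$. By \eqref{sk} and \eqref{asym}, both $s_0/a_0$ and $s_1$ are at least $2+\frac1{2\rho}-o(1)\ge3$. Since $C_1=2$ and $J_1=O(N^{-4})$, the left side of \eqref{crit2} with $s=3$ is $o(d)$. Hence \eqref{crit2} holds.

\step{Step two: Proof of \eqref{H} for $2\le k\le\varepsilon N$, where $\varepsilon=\varepsilon(\rho)$ is small.} Put $x_k=k(k+N-1)$. Comparing factors in \eqref{Beckner}, we find
\[
\gamma_k\le\prod_{j=0}^{k-1}\frac{2j+N+4}{2j+N-4}=1+\delta\,\frac{x_k}N\Big(1+\frac{x_k-N}{(N^2-4)/2}\Big).
\]
On the other hand, $\lambda_k\ge k(k+N)$ and $\lambda=N+1+O(1/N)$. Therefore
\[
Q(\lambda_k)\ge1+\delta\,\frac{x_k}N\big(1-O(k/N^2)\big)\Big(1+\frac{x_k-N}{\lambda+\rho N^2}\Big).
\]
We have $x_k-N\ge kN/2$, $\rho<1/2$ and $\lambda_k\le nk$. It follows that $\gamma_k/\theta=1+O(\varepsilon)$, and that $\Theta_k:=Q(\lambda_k)-\gamma_k/\theta$ satisfies
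\[
c_\rho k^2/N^2\le\Theta_k\le O(\varepsilon),
\]
with $c_\rho>0$ independent of $\varepsilon$.

Write $f=\xi g_k+z$ with $z$ clamped, and let $\zeta=\|z\|_2$ and $L=\|f\|_2^2-\zeta^2$. Then $\cQ(f)=Q(\lambda_k)L+\cQ(z)$. By Lemma \ref{eigen}, $J_k\le384\varepsilon^2k^2/N^2$ and $\|g_k\|_2^2\ge\frac12$. The latter gives $L\ge\frac14|\xi|^2-2\zeta^2$. Lemma \ref{vector} with $T=|\xi|^2$, or a limiting argument if $\xi=0$, gives
\[
\|f\|_p^2\le L+2\big(\tfrac12|\xi|\sqrt{J_k}+\zeta\big)^2+\|z\|_p^2\le L+\tfrac32J_k|\xi|^2+3\zeta^2+\|z\|_p^2.
\]
By Lemma \ref{clamped} and \eqref{asym},
\[
\cQ(z)-\frac{\gamma_k}\theta\|z\|_p^2\ge\Big(2+\frac1{2\rho}-O(\varepsilon)-o(1)\Big)\zeta^2.
\]
Altogether,
\[
\cQ(f)-\frac{\gamma_k}\theta\|f\|_p^2\ge\Big(\frac{c_\rho}4-O(\varepsilon^2)\Big)\frac{k^2}{N^2}|\xi|^2+\Big(\frac1{2\rho}-1-O(\varepsilon)-o(1)\Big)\zeta^2.
\]
This is nonnegative for small $\varepsilon$ and large $N$.

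\step{Step three: Proof of \eqref{H} for $k>\varepsilon N$.} We use \eqref{H1} with $j=2$ and $\mu=N/2$. Then $M=N^2/4\sim H_2$, $\gamma_2\to1$, and $(H_2^2/m_2)^{4/N}\to1$. Since $\|A_kf\|_2\le\|(A_k+M)f\|_2$, we obtain, uniformly in $k$,
\[
\gamma_k\|f\|_p^2\le(1+o(1))\big\|(1+4N^{-2}A_k)f\big\|_2^2.
\]
By Lemma \ref{eigen}, the spectrum of $N^{-2}A_k$ lies in $[\varepsilon,\infty)$. For $x\ge\varepsilon$, \eqref{asym} and $8/\rho>16$ give
\[
Q(N^2x)\ge(1-o(1))\big(1+8x+8x^2/\rho\big)\ge(1+\varepsilon')(1+4x)^2,
\]
with $\varepsilon'>0$ depending only on $\rho$ and $\varepsilon$. The spectral theorem now yields \eqref{H} for large $N$.
\end{proof}

\begin{thebibliography}{99}

\bibitem{AM} Adimurthi and G. Mancini, \emph{The Neumann problem for elliptic equations with critical nonlinearity}, in: Nonlinear Analysis, a tribute in honour of G. Prodi, Scuola Norm. Sup., Pisa, 1991, 9--25.

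\bibitem{AY} Adimurthi and S. L. Yadava, \emph{On a conjecture of Lin-Ni for a semilinear Neumann problem}, Trans. Amer. Math. Soc. 336 (1993), 631--637.

\bibitem{Beckner} W. Beckner, \emph{Sharp Sobolev inequalities on the sphere and the Moser-Trudinger inequality}, Ann. of Math. 138 (1993), 213--242.

\bibitem{BVV} M.-F. Bidaut-V\'eron and L. V\'eron, \emph{Nonlinear elliptic equations on compact Riemannian manifolds and asymptotics of Emden equations}, Invent. Math. 106 (1991), 489--539.

\bibitem{BCN} D. Bonheure, H. Cheikh Ali and R. Nascimento, \emph{A Paneitz-Branson type equation with Neumann boundary conditions}, Adv. Calc. Var. 14 (2021), 499--519. Numbering as in arXiv:1903.10275.

\bibitem{DK} J. Dolbeault and M. Kowalczyk, \emph{Uniqueness and rigidity in nonlinear elliptic equations, interpolation inequalities, and spectral estimates}, Ann. Fac. Sci. Toulouse Math. 26 (2017), 949--977.

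\bibitem{FZ} A. Figalli and Y. R.-Y. Zhang, \emph{Sharp gradient stability for the Sobolev inequality}, Duke Math. J. 171 (2022), 2407--2459.

\bibitem{GR} L. Goldstein and G. Reinert, \emph{Stein's method and the zero bias transformation with application to simple random sampling}, Ann. Appl. Probab. 7 (1997), 935--952.

\bibitem{Lieb} E. H. Lieb, \emph{Sharp constants in the Hardy-Littlewood-Sobolev and related inequalities}, Ann. of Math. 118 (1983), 349--374.

\bibitem{Lorch} L. Lorch, \emph{Some inequalities for the first positive zeros of Bessel functions}, SIAM J. Math. Anal. 24 (1993), 814--823.

\bibitem{MW} C. E. Mueller and F. B. Weissler, \emph{Hypercontractivity for the heat semigroup for ultraspherical polynomials and on the $n$-sphere}, J. Funct. Anal. 48 (1982), 252--283.

\bibitem{NS} A. I. Nazarov and A. P. Shcheglova, \emph{On some properties of extremals in a variational problem generated by the Sobolev embedding theorem}, J. Math. Sci. 120 (2004), 1125--1144.

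\bibitem{Ustinov} N. S. Ustinov, \emph{On the constancy of the extremal function in the embedding theorem of fractional order}, Funktsional. Anal. i Prilozhen. 54 (2020), no. 4, 85--97; arXiv:2011.10811.

\bibitem{Wang} X.-J. Wang, \emph{Neumann problems of semilinear elliptic equations involving critical Sobolev exponents}, J. Differential Equations 93 (1991), 283--310.

\bibitem{Weinberger} H. F. Weinberger, \emph{An isoperimetric inequality for the $N$-dimensional free membrane problem}, J. Rational Mech. Anal. 5 (1956), 633--636.

\end{thebibliography}

\end{document}
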